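\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Kotani Theory in the Infinite Measure Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the full Ishii--Pastur--Kotani theorem to Schr\"odinger operators over any invertible conservative ergodic transformation, answering a question of Boshernitzan, Damanik, Fillman, and Luki\'c. When the transformation preserves an infinite measure, we show that for almost every energy the transfer matrices have an exact growth rate per return to a set of finite measure, with no integrability assumption. The zero set of this rate is an essential support of the absolutely continuous spectrum. A corresponding result holds when there is no invariant measure. Examples show that the characterization fails for the usual Lyapunov exponents over every infinite measure system, that the mode of convergence in our limit theorem is optimal, and that absolutely continuous spectrum occurs for non-zero integrable sampling functions.
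\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the absolutely continuous spectrum of the operators
\begin{equation}\label{eq:op}
(H_\omega u)_n=u_{n-1}+u_{n+1}+V_\omega(n)u_n,\qquad V_\omega(n)=f(T^n\omega),
\end{equation}
on $\ell^2(\Z)$. Here $T$ is an invertible, non-singular, conservative, ergodic transformation of a $\sigma$-finite measure space $(\Omega,\mathcal B,\mu)$, and $f:\Omega\to\R$ is bounded and measurable. The transfer matrices $A(E,n,\omega)$, $n\in\Z$, are determined by
\[
A(E,1,\omega)=\begin{pmatrix}E-f(\omega)&-1\\1&0\end{pmatrix},\quad
A(E,m+n,\omega)=A(E,m,T^n\omega)A(E,n,\omega),
\]
and $\Sigma_\ac$ denotes the almost sure absolutely continuous spectrum.

For an invariant probability measure, two classical results describe $\Sigma_\ac$ completely:
\begin{enumerate}[(i)]
\item the quantities $|n|^{-1}\log\|A(E,n,\omega)\|$ converge almost surely to a number $L(E)$ as $n\to\pm\infty$;
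\item $\Sigma_\ac$ is the essential closure of $\{E\in\R:L(E)=0\}$.
\end{enumerate}
In (ii), the inclusion ``$\subset$'' is due to Ishii and Pastur \cite{I,P}, and the converse to Kotani \cite{K84}; see \cite{S83} for the discrete case.

The case of an infinite invariant measure was taken up by Boshernitzan, Damanik, Fillman, and Luki\'c \cite{BDFL}. They showed that (i) fails. The upper and lower limits at $\pm\infty$ are almost surely constant, but the resulting exponents $\ol L^\pm(E)$, $\ul L^\pm(E)$ need not coincide. In place of (ii), they proved
\begin{equation}\label{eq:BDFL}
\Sigma_\ac\subset\ol{\{E\in\R:\ol L^+(E)=0\text{ or }\ol L^-(E)=0\}}^{\,\ess},
\end{equation}
and they asked for a Kotani theory in this setting, or for a reason why there is none. The deterministic theorems of Last--Simon \cite{LS} and Remling \cite{R} give further necessary conditions for absolutely continuous spectrum, and its absence for almost minimal substitutions is discussed in \cite{EG}. We know of no earlier result in this setting that deduces absolutely continuous spectrum from the vanishing of an exponent.

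It turns out that $\ol L^\pm$ and $\ul L^\pm$ are too coarse for this purpose. Over every infinite measure system there is an $f$ for which all four vanish on $(-2,2)$ and $\Sigma_\ac=\emptyset$ (Proposition~\ref{p:L1}). The remedy is to measure time by counting returns. If $0<\mu(Y)<\infty$ and $\omega\in Y$, let $\tau_k^Y(\omega)$, $k\in\Z$, be the increasing enumeration of $\{n:T^n\omega\in Y\}$ with $\tau_0^Y=0$. We define the \emph{induced Lyapunov exponent}
\begin{equation}\label{eq:defL}
\cL(E)=\inf_{0<\mu(Y)<\infty}\ \int_Y\log\|A(E,\tau_1^Y(\omega),\omega)\|\,d\mu(\omega)\in[0,\infty].
\end{equation}
Our main results, Theorems~\ref{t:limit} and~\ref{t:kotani}, restore both classical statements:
\begin{enumerate}
\item[(i$'$)] for every such $Y$ and almost every $(E,\omega)\in\R\times Y$,
\[
\lim_{k\to\pm\infty}\frac1{|k|}\log\|A(E,\tau_k^Y(\omega),\omega)\|=\frac{\cL(E)}{\mu(Y)};
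\]
\item[(ii$'$)] the set $\cZ=\{E\in\R:\cL(E)=0\}$ is almost surely an essential support of the absolutely continuous part of $H_\omega$, which has multiplicity two. In particular,
\[
\Sigma_\ac=\ol{\cZ}^{\,\ess}.
\]
\end{enumerate}
Both $\ol L^+$ and $\ol L^-$ vanish almost everywhere on $\cZ$, so (ii$'$) contains \eqref{eq:BDFL}. The proof of \eqref{eq:BDFL} needs only non-singularity of $T$, and Theorem~\ref{t:III} gives versions of (i$'$) and (ii$'$) when there is no invariant measure equivalent to $\mu$.

The normalization in (i$'$) is the one Krengel \cite{Kr} used for entropy. The difficulty is that the return times have infinite mean. The integrals in \eqref{eq:defL} may therefore diverge, so that Kingman's theorem does not apply. At non-real energies they always diverge, so Kotani's method of differentiating the exponent in $\operatorname{Im}E$ is not available. We work at real energies only, and use the fact that the logarithm of the norm of a transfer matrix is additive up to an error bounded in $L^1_{\mathrm{loc}}(dE)$. This also gives a short proof of Kotani's original theorem.

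Our terminology from ergodic theory is that of \cite{A}. Energies are real, and $|K|$ is the Lebesgue measure of $K\subset\R$. The essential closure $\ol K^{\,\ess}$ consists of the points all of whose neighborhoods meet $K$ in positive measure. We use Poincar\'e recurrence in the following form \cite[Theorem~1.1.5]{A}: if $\phi$ is a measurable map from $\Omega$ to a separable metric space, then for a.e.\ $\omega$ there are $n_j\to\infty$ with $\phi(T^{n_j}\omega)\to\phi(\omega)$.

Section~\ref{s:det} contains the deterministic estimates, and Section~\ref{s:ret} combines them with the ergodic theorems. The main results are proved in Sections~\ref{s:main} and~\ref{s:III}. Section~\ref{s:between} shows that the restriction to return times in (i$'$) is necessary. Section~\ref{s:ex} constructs potentials with $|\cZ|>0$ that do not arise from any stationary process.

\section{Almost Multiplicativity of Transfer Matrix Norms}\label{s:det}

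Fix a bounded potential $V:\Z\to\R$, with Schr\"odinger operator $H$. For integers $a\le b\le c$, put
\[
M(E;a,b)=\begin{pmatrix}E-V(b-1)&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-V(a)&-1\\1&0\end{pmatrix},
\]
where $M(E;a,a)=I$, and
\[
\Delta(E;a,b,c)=\log\frac{\|M(E;a,b)\|\,\|M(E;b,c)\|}{\|M(E;a,c)\|}\ge0.
\]

\begin{theorem}\label{t:defect}
For every bounded Borel set $K\subset\R$ and all $a\le b\le c$,
\[
\int_K\Delta(E;a,b,c)\,dE\le C_K:=6(|K|+2).
\]
\end{theorem}

As in the proof of the Thouless formula \cite{AS}, we compare norms with determinants. Let $\cG$ be the set of finite sums $g(E)=\sum_jw_j/(E-E_j)$ with $E_j\in\R$, $w_j\ge0$, and $\sum_jw_j\le1$. Boole's identity \cite{B} gives
\begin{equation}\label{eq:boole}
|\{E\in\R:|g(E)|>t\}|\le2/t,\qquad g\in\cG,\ t>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:defect}]
We may assume $a<b<c$. Let $H_{a,b}$ be the restriction of $H$ to $\{a,\dots,b-1\}$, and let $P_{a,b}=\det(E-H_{a,b})$, with $P_{a,a}=1$ and $P_{a+1,a}=0$. Then
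\begin{equation}\label{eq:entries}
M(E;a,b)=\begin{pmatrix}P_{a,b}&-P_{a+1,b}\\P_{a,b-1}&-P_{a+1,b-1}\end{pmatrix}.
\end{equation}
By Cramer's rule and the spectral theorem,
\begin{equation}\label{eq:cramer}
\frac{P_{a,j}P_{j+1,b}}{P_{a,b}}=\langle\delta_j,(E-H_{a,b})^{-1}\delta_j\rangle\in\cG,\qquad a\le j<b.
\end{equation}
Hence $g_1=P_{a+1,b}/P_{a,b}$, $g_2=P_{a,b-1}/P_{a,b}$, and $g_3=P_{a+1,b-1}/P_{a+1,b}$ lie in $\cG$. Outside a finite set of energies,
\[
\|M(E;a,b)\|\le|P_{a,b}|\,(1+|g_1|+|g_2|+|g_1g_3|)\le|P_{a,b}|\prod_{i=1}^3(1+|g_i|).
\]
Likewise, $\|M(E;b,c)\|\le|P_{b,c}|\prod_{i=4}^6(1+|g_i|)$ with $g_4,g_5,g_6\in\cG$. The upper left entry of $M(E;a,c)=M(E;b,c)M(E;a,b)$ is $P_{a,c}=P_{a,b}P_{b,c}-P_{a,b-1}P_{b+1,c}$. Thus
\[
\frac{P_{a,b}P_{b,c}}{P_{a,c}}=1+\frac{P_{a,b-1}}{P_{a,b}}\cdot\frac{P_{a,b}P_{b+1,c}}{P_{a,c}}=1+g_7g_8,
\]
where $g_7,g_8\in\cG$ by \eqref{eq:cramer}. Since $\|M(E;a,c)\|\ge|P_{a,c}|$, we obtain $\Delta\le\sum_{i=1}^8\log(1+|g_i|)$. By \eqref{eq:boole}, every $g\in\cG$ satisfies
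\[
\int_K\log(1+|g|)\,dE\le\int_0^1\frac{|K|\,dt}{1+t}+\int_1^\infty\frac{2\,dt}{t(1+t)}=(|K|+2)\log2.
\]
As $8\log2<6$, the theorem follows.
\end{proof}

We now collect what we need from spectral theory. Let $\nu_a$ be the spectral measure of $\delta_a$ for the restriction of $H$ to $[a,\infty)$, and let $m_a(z)=\int(x-z)^{-1}d\nu_a(x)$. The set
\[
\cS^+(V)=\{E\in\R:m_0(E+i0)\text{ exists in }\C\text{ and }\operatorname{Im}m_0(E+i0)>0\}
\]
is an essential support of the absolutely continuous part of $\nu_0$. It does not change when $V$ is translated, because
\begin{equation}\label{eq:riccati}
m_0(z)^{-1}=V(0)-z-m_1(z).
\end{equation}
Let $\cS^-(V)$ be the corresponding set for the reflected potential $n\mapsto V(-n)$.

Part (a) of the next lemma is an argument of Last and Simon \cite{LS}. Part (b) is a version for Borel sets of a fact that appears, for intervals, in \cite{BJLP}.

\begin{lemma}\label{l:spec}
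\begin{enumerate}[\rm(a)]
\item For any sequence $n_k\ge0$, we have $\|M(E;0,n_k)\|/k\to0$ for a.e.\ $E\in\cS^+(V)$.
\item For any bounded Borel set $K$, we have $\int_{K\setminus\cS^+(V)}\|M(E;0,n)\|^{-2}dE\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomials $P_{a,n}$, $n\ge a$, are orthonormal in $L^2(\nu_a)$. Let $w$ be the minimum of the densities of the absolutely continuous parts of $\nu_0$ and $\nu_1$. Then $w>0$ a.e.\ on $\cS^+(V)$, and \eqref{eq:entries} gives $\int\|M(E;0,n)\|^2w(E)\,dE\le4$ for all $n$. Hence $\sum_kk^{-2}\|M(E;0,n_k)\|^2<\infty$ a.e.\ on $\cS^+(V)$.

(b) By Carmona's formula \cite{C,S07}, the measures $\pi^{-1}(P_{0,n}^2+P_{0,n-1}^2)^{-1}dE$ converge weakly to $\nu_0$. So for compact $K'$,
\[
\limsup_{n\to\infty}\int_{K'}\|M(E;0,n)\|^{-2}dE\le\pi\nu_0(K').
\]
The restriction of $\nu_0$ to $K\setminus\cS^+(V)$ is singular. This set therefore contains compact sets $K'$ with $\nu_0(K')=0$ whose complements in it have arbitrarily small Lebesgue measure. Since $\|M\|\ge1$, (b) follows.
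\end{proof}

The potential $V$ is \emph{reflectionless} on $K$ if $\operatorname{Re}\langle\delta_n,(H-E-i0)^{-1}\delta_n\rangle=0$ for all $n$ and a.e.\ $E\in K$. The following facts about bounded potentials are due to Remling.
\begin{enumerate}
\item[(R1)] If $V(\cdot+n_j)\to W$ pointwise and $n_j\to\infty$, then $W$ is reflectionless on $\cS^+(V)$ \cite[Theorem~1.4]{R}.
\item[(R2)] Let $|K|>0$. If $V$ is reflectionless on $K$, then $|K\setminus\cS^\pm(V)|=0$. Two such potentials that agree on a half-line are equal. A uniformly bounded pointwise limit of such potentials is reflectionless on $K$ \cite[Proposition~4.1]{R}.
\item[(R3)] If $V$ takes finitely many values and $|\cS^+(V)|>0$, then $V$ is eventually periodic at $+\infty$ \cite[Theorem~1.1]{R}.
\item[(R4)] If $V$ is reflectionless on $(-2,2)$, then $V=0$ \cite[Theorem~1.2]{R2}.
\end{enumerate}

\section{Growth Along Return Times}\label{s:ret}

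In this section $T$ is invertible, conservative, and measure-preserving. We do not assume ergodicity, since it will be unavailable in Section~\ref{s:III}. Given $Y$ with $0<\mu(Y)<\infty$, the induced map $T_Y\omega=T^{\tau_1^Y(\omega)}\omega$ is invertible and preserves $\mu|_Y$. We write
\[
F_k(E,\omega)=F_k^Y(E,\omega)=\log\|A(E,\tau_k^Y(\omega),\omega)\|.
\]

We will use the following symmetry. The transpose of a one-step transfer matrix is its conjugate by $\operatorname{diag}(1,-1)$, and $\|G^{-1}\|=\|G\|$ on $\SL(2,\R)$. Consequently, replacing $(T,f)$ by $(T^{-1},f\circ T^{-1})$ turns $\|A(E,n,\omega)\|$ into $\|A(E,-n,\omega)\|$ and interchanges $\cS^+(V_\omega)$ and $\cS^-(V_\omega)$. We call this \emph{time reversal}.

\begin{prop}\label{p:core}
For a.e.\ $(E,\omega)\in\R\times Y$, the quotients $F_k(E,\omega)/|k|$ converge to the same limit $\lambda(E,\omega)\in[0,\infty]$ as $k\to\pm\infty$. This limit is $T_Y$-invariant, and for a.e.\ $(E,\omega)$,
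\begin{equation}\label{eq:equiv}
\lambda(E,\omega)=0\iff E\in\cS^+(V_\omega)\iff E\in\cS^-(V_\omega).
\end{equation}
Moreover, for a.e.\ $E$,
\begin{equation}\label{eq:excess}
\int_YF_1(E,\omega)\,d\mu=\int_Y\lambda(E,\omega)\,d\mu+\varepsilon_Y(E),
\end{equation}
where $\varepsilon_Y\ge0$ and $\int_K\varepsilon_Y\,dE\le C_K\mu(Y)$ for every bounded interval $K$.
\end{prop}

\begin{proof}
Fix a bounded interval $K$. We work on the finite measure space $K\times Y$ with the measure-preserving map $S(E,\omega)=(E,T_Y\omega)$.

\smallskip
\noindent\textbf{Step 1. The limit exists.} Fix $r\ge1$ and put
\[
D_l=\sum_{j=0}^{l-1}F_r\circ S^{jr}-F_{lr},\qquad l\ge1.
\]
Then $D_1=0$ and, with $\Delta$ formed from the potential $V_\omega$,
\[
D_{l+l'}-D_l-D_{l'}\circ S^{lr}=\Delta\big(E;0,\tau^Y_{lr}(\omega),\tau^Y_{(l+l')r}(\omega)\big)\ge0.
\]
Thus $(D_l)$ is non-negative and superadditive over $S^r$. Taking $l'=1$ and applying Theorem~\ref{t:defect} for each $\omega$, we get $\int_{K\times Y}D_l\le C_K\mu(Y)\,l$. By Kingman's theorem, $D_l/l$ converges a.e.\ to an $S^r$-invariant function $D^{(r)}\ge0$ with
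\begin{equation}\label{eq:Dr}
\int_{K\times Y}D^{(r)}\le C_K\mu(Y).
\end{equation}
By Birkhoff's theorem for non-negative functions, $l^{-1}\sum_{j=0}^{l-1}F_r\circ S^{jr}$ converges a.e.\ to the conditional expectation $F_r^*\in[0,\infty]$ of $F_r$ on the $S^r$-invariant sets. Since $D^{(r)}$ is finite a.e., we may subtract and obtain $F_{lr}/l\to F_r^*-D^{(r)}$.

The case $r=1$ shows that $\lambda=\lim_{k\to\infty}F_k/k$ exists and is $S$-invariant. For general $r$ we then have
\begin{equation}\label{eq:Fr}
F_r^*=r\lambda+D^{(r)}.
\end{equation}
Integrating the case $r=1$ over $Y$ gives \eqref{eq:excess}.

By time reversal, $F_{-k}/k$ also converges a.e.\ as $k\to\infty$. Since $F_{-k}=F_k\circ S^{-k}$ and $\lambda$ is invariant, the function $\arctan(F_{-k}/k)-\arctan\lambda$ has the same distribution as $\arctan(F_k/k)-\arctan\lambda$. It therefore tends to zero in measure, and the two limits agree.

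\smallskip
\noindent\textbf{Step 2. The zero set.} Lemma~\ref{l:spec}(a), with $n_k=\tau_k^Y(\omega)$, shows that $\lambda=0$ a.e.\ on the measurable set $\{(E,\omega):E\in\cS^+(V_\omega)\}$.

For the converse, let $Z=\{\lambda=0\}\subset K\times Y$. This set is invariant, so \eqref{eq:Dr} and \eqref{eq:Fr} give
\[
\int_ZF_r=\int_ZF_r^*=\int_ZD^{(r)}\le C_K\mu(Y)\qquad\text{for all }r\ge1.
\]
Suppose that $Z'=\{(E,\omega)\in Z:E\notin\cS^+(V_\omega)\}$ has measure $z>0$. By Jensen's inequality,
\[
\int_{Z'}e^{-2F_r}\ge z\exp(-2C_K\mu(Y)/z)\qquad\text{for all }r\ge1.
\]
But the left side tends to zero as $r\to\infty$, by Lemma~\ref{l:spec}(b) and dominated convergence in $\omega$. So $Z'$ is null. This proves the first equivalence in \eqref{eq:equiv}, and the second follows by time reversal.
\end{proof}

\section{The Induced Lyapunov Exponent}\label{s:main}

In this section $T$ is invertible, conservative, ergodic, and measure-preserving, and $\mu$ is non-atomic. The last condition is automatic if $\mu(\Omega)=\infty$, since an atom would be periodic by conservativity and its orbit would have full measure by ergodicity. The induced maps $T_Y$ are now ergodic. Let $\cL$ be given by \eqref{eq:defL}.

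\begin{theorem}\label{t:limit}
\begin{enumerate}[\rm(a)]
\item If $0<\mu(Y)<\infty$, then for a.e.\ $(E,\omega)\in\R\times Y$,
\[
\lim_{k\to\pm\infty}\frac1{|k|}\log\|A(E,\tau_k^Y(\omega),\omega)\|=\frac{\cL(E)}{\mu(Y)}.
\]
\item If $g\ge0$ and $0<\int g\,d\mu<\infty$, then for a.e.\ $\omega\in\Omega$,
\[
\frac{\log\|A(E,\pm n,\omega)\|}{\sum_{j=0}^{n-1}g(T^{\pm j}\omega)}\longrightarrow\frac{\cL(E)}{\int g\,d\mu}\qquad(n\to\infty)
\]
in Lebesgue measure on bounded sets of energies, as functions with values in the compact space $[0,\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Say that $Y$ \emph{has rate $\Lambda\in[0,\infty]$ at $E$} if $\mu(Y)F_k^Y(E,\omega)/k\to\Lambda$ as $k\to\infty$, for a.e.\ $\omega\in Y$. By Proposition~\ref{p:core} and ergodicity, each $Y$ has a rate $\Lambda_Y(E)$ at a.e.\ $E$.

Suppose that $Y$ has rate $\Lambda$ at $E$. If $Y'\subset Y$ has positive measure, then $\tau_k^{Y'}=\tau^Y_{j_k}$, where $j_k/k\to\mu(Y)/\mu(Y')$ a.e.\ by Birkhoff's theorem. So $Y'$ has rate $\Lambda$. Each $T^jY$ has rate $\Lambda$ as well, because
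\[
A(E,n,T^j\omega)=A(E,j,T^n\omega)A(E,n,\omega)A(E,j,\omega)^{-1}
\]
and the outer factors are bounded. For any $Y'$ of positive measure, some $Y'\cap T^jY$ has positive measure. Hence any two sets that have a rate at $E$ have the same rate.

If $\int_{Y'}F_1^{Y'}(E,\cdot)\,d\mu$ is finite, then by Kingman's theorem $Y'$ has a rate at $E$, and this rate is at most the integral. Therefore $\Lambda_Y(E)\le\cL(E)$ whenever $\Lambda_Y(E)$ exists. For the reverse inequality, choose sets $Y_j$ with $0<\mu(Y_j)\le2^{-j}$. By \eqref{eq:excess},
\[
\cL(E)\le\int_{Y_j}F_1^{Y_j}(E,\cdot)\,d\mu=\Lambda_Y(E)+\varepsilon_{Y_j}(E)
\]
for a.e.\ $E$ and all $j$. Since $\sum_j\varepsilon_{Y_j}$ is locally integrable, $\varepsilon_{Y_j}\to0$ a.e. Thus $\cL=\Lambda_Y$ a.e. In particular $\cL$ is Lebesgue measurable, and (a) follows from Proposition~\ref{p:core}.

(b) By $\sigma$-finiteness it suffices to treat $\omega\in Y$, with $Y$ as in (a). If $k\ge1$ and $\tau_k^Y\le n<\tau_{k+1}^Y$, then
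\[
F_k-\Delta(E;0,\tau_k^Y,n)\le\log\|A(E,n,\omega)\|\le F_{k+1}+\Delta(E;0,n,\tau_{k+1}^Y).
\]
After division by $k$, the terms involving $\Delta$ tend to zero in $L^1_{\mathrm{loc}}(dE)$ by Theorem~\ref{t:defect}. By Hopf's ratio ergodic theorem, $k^{-1}\sum_{j=0}^{n-1}g(T^j\omega)\to\mu(Y)^{-1}\int g\,d\mu$. Now (a) gives the claim for the upper sign. The lower sign is treated in the same way, using $k\to-\infty$.
\end{proof}

We come to the Ishii--Pastur--Kotani theorem.

\begin{theorem}\label{t:kotani}
Let $\cZ=\{E\in\R:\cL(E)=0\}$. For $\mu$-a.e.\ $\omega$, the following hold.
\begin{enumerate}[\rm(a)]
\item $\cS^+(V_\omega)=\cS^-(V_\omega)=\cZ$ up to sets of Lebesgue measure zero.
\item The absolutely continuous part of $H_\omega$ is unitarily equivalent to multiplication by $E$ on $L^2(\cZ,dE;\C^2)$. In particular, $\Sigma_\ac=\ol\cZ^{\,\ess}$.
\item $V_\omega$ is reflectionless on $\cZ$.
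\end{enumerate}
Moreover, $\ol L^+(E)=\ol L^-(E)=0$ for a.e.\ $E\in\cZ$.
\end{theorem}

\begin{proof}
Cover $\Omega$ by countably many sets $Y$ of finite positive measure. On each of them $\lambda=\cL/\mu(Y)$ a.e., by Theorem~\ref{t:limit}. So (a) follows from \eqref{eq:equiv} and Fubini's theorem. The operator $H_\omega$ is a rank two perturbation of the direct sum of two half-line restrictions, each with a cyclic vector. Hence (b) follows from (a) and the Kato--Rosenblum theorem. By Poincar\'e recurrence, for a.e.\ $\omega$ there are $n_j\to\infty$ with $V_\omega(\cdot+n_j)\to V_\omega$ pointwise, and (R1) gives (c). The last statement follows from (a), Lemma~\ref{l:spec}(a) with $n_k=k$, and time reversal.
\end{proof}

If $\mu(\Omega)=1$, the choice $Y=\Omega$ shows that $\cL=L$ a.e., and we recover the classical theorem. The dynamical description of $\cZ$, which in that case goes back to Deift and Simon \cite{DS}, has the following counterpart.

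\begin{coro}\label{c:rot}
For a.e.\ $E$, we have $\cL(E)=0$ if and only if there is a measurable map $B(E,\cdot):\Omega\to\SL(2,\R)$ with
\[
B(E,T\omega)A(E,1,\omega)B(E,\omega)^{-1}\in\SO(2)\qquad\text{for a.e.\ }\omega.
\]
One can choose $B$ jointly measurable on $\cZ\times\Omega$.
\end{coro}

\begin{proof}
If $B$ exists, choose $Y$ on which it is bounded. Then $F_k^Y(E,\cdot)$ is bounded uniformly in $k$, and Theorem~\ref{t:limit}(a) applies. Conversely, for a.e.\ $(E,\omega)\in\cZ\times\Omega$ the point $\zeta(E,\omega)=-\ol{m_0(E+i0)}$, formed from $V_\omega$, lies in the upper half-plane. By \eqref{eq:riccati}, the M\"obius map of $A(E,1,\omega)$ sends $\zeta(E,\omega)$ to $\zeta(E,T\omega)$. Let $B(E,\omega)$ be the upper triangular element of $\SL(2,\R)$ with positive diagonal that sends $\zeta(E,\omega)$ to $i$.
\end{proof}

The next result shows that \eqref{eq:BDFL} cannot be reversed over any infinite measure system, even if ``or'' is replaced by ``and''. It also shows that the number of returns is the right scale: in the absence of absolutely continuous spectrum, $\log\|A\|$ may grow at exactly this order.

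\begin{prop}\label{p:L1}
Let $\mu(\Omega)=\infty$ and $0\ne f\in L^1\cap L^\infty(\mu)$. For all $E\in(-2,2)$, we have $\ol L^\pm(E)=0$ and $\cL(E)<\infty$. However, $\cL>0$ on a subset of $(-2,2)$ of positive measure. If $f=\chi_Y$ with $0<\mu(Y)<\infty$, then $\cL>0$ a.e.\ and $\Sigma_\ac=\emptyset$.
\end{prop}

\begin{proof}
For $|E|<2$ the free one-step matrix is an isometry of some norm on $\R^2$. Hence
\[
\log\|M(E;a,b)\|\le C(E)\Big(1+\sum_{a\le j<b}|V(j)|\Big).
\]
Since $\mu(\Omega)=\infty$, the Birkhoff averages of $|f|$ tend to zero a.e.\ in both time directions, and so $\ol L^\pm(E)=0$. Kac's formula $\int_Y\sum_{0\le j<\tau_1^Y}|f|\circ T^j\,d\mu=\|f\|_1$ shows that $\cL(E)<\infty$. Since $V_\omega\neq0$ a.s., Theorem~\ref{t:kotani}(c) and (R4) give $|(-2,2)\setminus\cZ|>0$. If $f=\chi_Y$, then the set of $n>0$ with $V_\omega(n)=1$ is a.s.\ infinite and of density zero. So $V_\omega$ is not eventually periodic, and $|\cZ|=0$ by (R3) and Theorem~\ref{t:kotani}(a).
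\end{proof}

\section{Transformations Without an Invariant Measure}\label{s:III}

Let $T$ be invertible, non-singular, conservative, and ergodic. If $T$ preserves a $\sigma$-finite measure equivalent to $\mu$, then either the system is a single periodic orbit or Section~\ref{s:main} applies. Here we treat the remaining case. Passing to an equivalent measure, we assume $\mu(\Omega)=1$, and we put $\rho_n=d(\mu\circ T^n)/d\mu$. After removing an invariant null set, $0<\rho_n<\infty$ and $\rho_{m+n}=\rho_n\cdot\rho_m\circ T^n$ everywhere.

\begin{theorem}\label{t:III}
Suppose that $T$ preserves no $\sigma$-finite measure equivalent to $\mu$. For a.e.\ $\omega$, the set $\{n:\rho_n(\omega)>1/2\}$ has an increasing enumeration $(n_k(\omega))_{k\in\Z}$ with $n_0=0$. There is a set $\cZ\subset\R$ such that for a.e.\ $(E,\omega)$,
\begin{equation}\label{eq:III}
\lim_{k\to\pm\infty}\frac1{|k|}\log\|A(E,n_k(\omega),\omega)\|=\begin{cases}0,&E\in\cZ,\\ \infty,&E\notin\cZ,\end{cases}
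\end{equation}
and all conclusions of Theorem~\ref{t:kotani} hold for this set.
\end{theorem}

\begin{proof}
The Maharam extension $\tilde T(\omega,s)=(T\omega,s/\rho_1(\omega))$ of $\Omega\times(0,\infty)$ preserves $\mu\times ds$, and it is conservative because $T$ is \cite{M}. The positive return times of $(\omega,s)$ to $\tilde Y=\Omega\times(0,1)$ form the set
\[
N(\omega,s)=\{n\ge1:\rho_n(\omega)>s\},
\]
and similarly for negative times. Recurrence of the points of $\tilde Y$ with $s>1/2$ gives the first assertion.

\smallskip
\noindent\textbf{Step 1. The lower growth rate is constant.} Fix $E$. For $s>0$, let $h(\omega,s)$ be the lower limit of $k^{-1}\log\|A(E,n,\omega)\|$ as $k\to\infty$, where $n$ is the $k$-th element of $N(\omega,s)$. If $N(\omega,s)$ is finite, set $h(\omega,s)=\infty$. The function $h$ is non-decreasing in $s$. It is also $\tilde T$-invariant, since applying $\tilde T$ changes the index $k$ by at most one and the logarithm by a bounded amount.

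For rational $c>0$, let $\sigma_c(\omega)=\sup\{s:h(\omega,s)<c\}$, with $\sup\emptyset=0$. Then $\rho_1\cdot\sigma_c\circ T=\sigma_c$. By ergodicity, one of $\sigma_c=0$, $\sigma_c=\infty$, and $0<\sigma_c<\infty$ holds a.e. In the last case $\sigma_c\,d\mu$ would be an equivalent $\sigma$-finite invariant measure, so it is excluded. It follows that there is $h_E\in[0,\infty]$ with $h(\omega,s)=h_E$ for a.e.\ $\omega$ and all $s>0$.

Put $\cZ=\{E:h_E=0\}$, and apply Proposition~\ref{p:core} to $\tilde T$ and $\tilde Y$. For a.e.\ $E$, the lower limit defining $h$ is a limit a.e.\ on $\tilde Y$. Moreover, \eqref{eq:equiv} gives statement (a) of Theorem~\ref{t:kotani}. The other statements follow from (a) exactly as before.

\smallskip
\noindent\textbf{Step 2. The rate is zero or infinite.} Let $E$ be such that $h$ is a limit a.e.\ on $\tilde Y$, and suppose $0<h_E<\infty$. Put $\tilde Y'=\Omega\times(0,1/2)$. For a.e.\ $(\omega,s)\in\tilde Y'$, both $h(\omega,s)$ and $h(\omega,2s)$ are limits equal to $h_E$. So $N(\omega,2s)$, the set of times of visits to $\tilde Y'$, has relative density one in $N(\omega,s)$. In other words, the Birkhoff limit of $\chi_{\tilde Y'}$ under the induced map $\tilde T_{\tilde Y}$ equals $1$ a.e.\ on $\tilde Y'$. Its integral is the measure of $\tilde Y'$, so it equals $\chi_{\tilde Y'}$, and $\tilde Y'$ is invariant under the induced map. Hence $N(\omega,2s)=\emptyset$ for a.e.\ $(\omega,s)\in\tilde Y\setminus\tilde Y'$. This gives $h_E=h(\omega,2s)=\infty$, a contradiction.

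Thus $h_E=\infty$ for a.e.\ $E\notin\cZ$, and taking $s=1/2$ proves \eqref{eq:III} for these energies as $k\to\infty$. For $E\in\cZ$ we use Lemma~\ref{l:spec}(a). Time reversal leaves $\cZ$ unchanged up to a null set, and gives the limit as $k\to-\infty$.
\end{proof}

\section{Non-Convergence Between Returns}\label{s:between}

The exceptional set of energies in Theorem~\ref{t:limit}(a) may be non-empty. Indeed, let $\xi_j\in\N$ be i.i.d.\ with $\log\xi_j$ non-integrable, and consider the tower whose potentials are concatenations of the words $(0,1)^{\xi_j}(0,-1)^{\xi_j}$. Let $Y$ mark the beginnings of both halves of each word. At $E=0$ a whole word has transfer matrix $I$, and its first half has transfer matrix of norm at least $\xi_j$. So $F_k/k$ has lower limit $0$ and upper limit $\infty$.

A more delicate question is whether the convergence in Theorem~\ref{t:limit}(b) holds almost everywhere. We show that it does not, and that neither the upper nor the lower limit over all times identifies the absolutely continuous spectrum.

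\begin{theorem}\label{t:between}
There exist an invertible, conservative, ergodic transformation preserving an infinite measure $\mu$, a set $Y$ with $\mu(Y)=1$, a set $K\subset\R$ with $|K|>0$, and bounded sampling functions $f_0,f_1$ such that the following hold for a.e.\ $(E,\omega)\in K\times Y$.
\begin{enumerate}[\rm(a)]
\item For $f_0$, we have $\cL(E)=0$, but
$\displaystyle\limsup_{n\to\infty}\frac{\log\|A(E,n,\omega)\|}{\sum_{j=0}^{n-1}\chi_Y(T^j\omega)}=\infty$.
\item For $f_1$, we have $\Sigma_\ac=\emptyset$ and $\cL(E)>0$, but $\displaystyle\liminf_{n\to\infty}\|A(E,n,\omega)\|<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Avila's example}

By \cite[Theorem~1]{Av}, there are an ergodic homeomorphism $R$ of a compact metric probability space $(X,\nu)$, a continuous function $v:X\to\R$, and a bounded set $K$ with $|K|>0$, with the following properties. Almost surely, $K$ lies in the essential support of the absolutely continuous spectrum. For each $E\in K$ and a.e.\ $x$, all non-trivial solutions of the difference equation are unbounded.

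Denote the transfer matrices of this system by $A_v$. By Corollary~\ref{c:rot},
\begin{equation}\label{eq:conj}
A_v(E,n,x)=B(E,R^nx)^{-1}Q_n(E,x)B(E,x),\qquad Q_n(E,x)\in\SO(2),
\end{equation}
a.e.\ on $K\times X$. As the solutions are unbounded, $B(E,\cdot)$ is not essentially bounded. Shrinking $K$, we may fix $\beta>1$ such that $\|A_v(E,1,x)\|\le\beta$ on $K\times X$ and $\nu\{x:\|B(E,x)\|\le\beta\}>0$ for all $E\in K$.

\begin{lemma}\label{l:undo}
For a.e.\ $(E,x)\in K\times X$ and every $G\in\SL(2,\R)$, there is $n\ge0$ with $\|A_v(E,n,x)G\|<2\beta$.
\end{lemma}

\begin{proof}
We first show that for a.e.\ $E\in K$, the map $(x,U)\mapsto(Rx,Q_1(E,x)U)$ of $X\times\SO(2)$ is ergodic. Let $\theta(E,x)$ be the angle of $Q_1(E,x)$. For $q\ge1$, let $K_q$ be the set of $E\in K$ for which the unitary operator $u\mapsto e^{-iq\theta(E,\cdot)}u\circ R$ on $L^2(\nu)$ has a non-zero fixed vector. By Fourier expansion in $U$, it suffices to prove that $|K_q|=0$ for all $q$.

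By the mean ergodic theorem, the projection onto the fixed vectors depends measurably on $E$. Applying it to a dense sequence in $L^2(\nu)$ and taking the first non-zero image, we see that $K_q$ is measurable and obtain jointly measurable fixed vectors $u(E,x)$, $E\in K_q$. Since $R$ is ergodic, we may normalize them so that $|u|=1$. Then $Q_n(E,x)^q$ is the rotation by the argument of $u(E,R^nx)/u(E,x)$.

Apply Poincar\'e recurrence to $x\mapsto(B(\cdot,x),u(\cdot,x))$, with the topology of convergence in measure on $K_q$, and pass to an a.e.\ convergent subsequence. By \eqref{eq:conj}, we find $x$ and $n_j\to\infty$ such that $A_v(E,n_j,x)^q\to I$ for a.e.\ $E\in K_q$. This matrix is $M(E;0,N)$, with $N=qn_j$, for a potential $V$ bounded by $\|v\|_\infty$. The quotient of the entries of its first column is
\[
\frac{P_{0,N}}{P_{0,N-1}}=E-V(N-1)-\frac{P_{0,N-2}}{P_{0,N-1}},
\]
and it tends to infinity in modulus a.e.\ on $K_q$. The last fraction belongs to $\cG$, so \eqref{eq:boole} forces $|K_q|=0$.

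Now fix a typical $(E,x)$, and let $\Gamma$ be the support of the distribution of $B(E,\cdot)$. The pairs $(B(E,R^nx),Q_n(E,x))$, $n\ge0$, form a dense subset of $\Gamma\times\SO(2)$. The sequence $\|B(E,R^nx)\|$ is unbounded, it is at most $\beta$ infinitely often, and consecutive terms differ by a factor of at most $\beta$. Hence some $G'\in\Gamma$ has norm within a factor $\beta$ of $\|B(E,x)G\|$. By the singular value decomposition, there is $U\in\SO(2)$ with $\|(G')^{-1}UB(E,x)G\|\le\beta$. Approximating $(G',U)$ and using \eqref{eq:conj} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:between}}

Let $p$ be a probability measure on $\N$ with $p(1),p(2)>0$, to be chosen below. On $Y=X\times\N^\Z$, with the measure $\nu\times p^\Z$, consider the map $(x,\xi)\mapsto(R^{\xi_0}x,(\xi_{j+1})_j)$. It is the natural extension of the corresponding one-sided skew product, which is ergodic by Kakutani's random ergodic theorem \cite{Ka} because $p(1)>0$. Let $T$ be the tower over this map with height $\xi_0$, acting on $\Omega=\{(x,\xi,j):0\le j<\xi_0\}$, and identify $Y$ with its base. Then $T$ is conservative and ergodic. Put
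\[
f_0(x,\xi,j)=v(R^jx),\qquad f_1=f_0+\chi_Y.
\]
For $\omega=(x,\xi)\in Y$ we have $f_0(T^n\omega)=v(R^nx)$, and the return times are $\tau_k=\xi_0+\dots+\xi_{k-1}$. Whatever $p$ is, each point $x_k=R^{\tau_k}x$ has distribution $\nu$.

Let $G_k$ be the matrix $A(E,\tau_k+1,\omega)$ for $f_1$. By \eqref{eq:conj},
\[
\|G_k\|\le(\beta+1)^{k+1}\prod_{j=0}^{k-1}\|B(E,x_{j+1})\|\,\|B(E,Rx_j)\|.
\]
So there are numbers $r_k$, independent of $p$, such that $\|G_k\|\le r_k$ outside a subset of $K\times Y$ of measure at most $2^{-k}$. Next choose increasing integers $h_k\ge k$ such that, outside a subset of $K\times X$ of measure at most $2^{-k}$,
\begin{enumerate}[(1)]
\item $\|B(E,R^nx)\|\ge e^{k^2}$ for some $0\le n<h_k$;
\item for each $G$ with $\|G\|\le r_k$, there is $0\le n<h_k$ with $\|A_v(E,n,Rx)G\|<2\beta$.
\end{enumerate}
Condition (2) can be met by Lemma~\ref{l:undo} and the compactness of $\{G:\|G\|\le r_k\}$. Finally, let
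\[
p=\frac13\Big(\delta_1+\delta_2+\sum_{k\ge1}\frac{\delta_{h_k}}{k(k+1)}\Big).
\]
Then $\sum_kp([h_k,\infty))=\infty$. In particular $p$ has infinite mean, so $\mu(\Omega)=\infty$.

By the two Borel--Cantelli lemmas, for a.e.\ $(E,\omega)\in K\times Y$ there are infinitely many $k$ such that $\xi_k\ge h_k$, $\|G_k\|\le r_k$, and $(E,x_k)$ satisfies (1) and (2). Fix such a $k$.

For $f_0$ and $n$ as in (1), we have $\|A(E,\tau_k+n,\omega)\|\ge e^{k^2}/\|B(E,x)\|$, while at most $k+1$ visits to $Y$ have occurred. Also $\cL=0$ a.e.\ on $K$, by Corollary~\ref{c:rot}. This proves (a).

For $f_1$ and $n$ as in (2) with $G=G_k$, the matrix $A(E,\tau_k+1+n,\omega)=A_v(E,n,Rx_k)G_k$ has norm less than $2\beta$. It remains to show that $|\cZ|=0$ for $f_1$. By Theorem~\ref{t:kotani}(c), for a.e.\ $(x,(\xi_j)_{j\ne0})$ both choices $\xi_0=1$ and $\xi_0=2$ give potentials that are reflectionless on $\cZ$. These potentials agree for $n\le0$ and differ at $n=1$. By (R2), $|\cZ|=0$. \qed

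\section{Absolutely Continuous Spectrum for an Integrable Sampling Function}\label{s:ex}

The potentials in Theorem~\ref{t:between}(a) come from a probability-preserving system. We now show that Theorem~\ref{t:kotani} also describes absolutely continuous spectrum that is specific to infinite measure.

\begin{theorem}\label{t:ex}
For every compact interval $K\subset(0,2)$ of positive length, there exist an invertible, conservative, ergodic transformation preserving an infinite measure $\mu$, and a non-zero $f\in L^1\cap L^\infty(\mu)$, such that $\cL=0$ a.e.\ on $K$.
\end{theorem}

Here, almost surely, $V_\omega\ne0$ and the averages of $|V_\omega|$ tend to zero. By Birkhoff's theorem, such sequences form a null set for every stationary process. By Proposition~\ref{p:L1}, the exponents $\ol L^\pm$ vanish on all of $(-2,2)$, whereas $\cL$ divides this interval into two sets of positive measure, only one of which carries absolutely continuous spectrum.

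We first construct a summable potential with no reflection on $K$. We then glue distant copies of it, as is done for multibump solutions of differential equations.

\subsection{Some notation}

Let $J=\{\kappa\in(0,\pi/2):2\cos\kappa\in K\}$ and $e_n(\kappa)=e^{2in\kappa}$, and write $\hat h=\sum_nh(n)e_n$. Let $\cA$ be the Banach algebra of restrictions $\hat h|_J$, $h\in\ell^1(\Z;\C)$, with the quotient norm. It contains all smooth functions on $J$. Conjugation and multiplication by $e_n$ are isometries of $\cA$.

From now on $\ell^1=\ell^1(\Z;\R)$. The map $h\mapsto\hat h|_J$ sends this real space onto $\cA$. Indeed, let $\chi$ be smooth and $\pi$-periodic, with $\chi=1$ on $J$ and $\chi=0$ on $-J$. For complex $h$, the function $(\chi\hat h)(\kappa)+\ol{(\chi\hat h)(-\kappa)}$ has real Fourier coefficients and equals $\hat h$ on $J$. By the open mapping theorem, there is $C_0$ such that each $\phi\in\cA$ can be written as
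\begin{equation}\label{eq:real}
\phi=\sum_nc_ne_n,\qquad c_n\in\R,\quad\sum_n|c_n|\le C_0\|\phi\|.
\end{equation}

Let $E=2\cos\kappa$, and expand $(u_n,u_{n-1})$ in the basis given by the free solutions $e^{in\kappa}$ and $e^{-in\kappa}$. In these coordinates, the transfer matrix at site $n$ is $I+V(n)X_n$, where
\[
X_n=\frac i{2\sin\kappa}\begin{pmatrix}1&e_{-n}\\-e_n&-1\end{pmatrix}.
\]
For $V\in\ell^1$, the product
\[
G(V)=\lim_{N\to\infty}(I+V(N)X_N)\cdots(I+V(-N)X_{-N})=\begin{pmatrix}a(V)&\ol{b(V)}\\b(V)&\ol{a(V)}\end{pmatrix}
\]
converges in the matrices over $\cA$, and $|a|^2-|b|^2=1$. The product extends holomorphically to complex $V$, with norm at most $Ce^{C\|V\|_1}$. Hence $G$ and its first two derivatives are bounded on bounded subsets of $\ell^1$. We write $V^d=V(\cdot-d)$, and note that $a(V^d)=a(V)$ and $b(V^d)=e_db(V)$.

If $b(V)=0$, then for $E\in K$ the Jost solution at $-\infty$ is a multiple of the complex conjugate of the Jost solution $\psi$ at $+\infty$. The diagonal Green function is then $|\psi_n|^2$ divided by the purely imaginary Wronskian of $\psi$ and $\ol\psi$. So $V$ is reflectionless on $K$. We call $V\in\ell^1$ \emph{transparent} if $b(V)=0$ and the derivative $Db(V):\ell^1\to\cA$ is onto. Translates of transparent potentials are transparent.

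\subsection{Transparent potentials}

The first lemma is a case of Graves' theorem \cite{G}.

\begin{lemma}\label{l:newton}
Suppose that $\|U\|_1\le C_1$, and that each $\phi\in\cA$ equals $Db(U)h$ for some $h$ with $\|h\|_1\le C_1\|\phi\|$. If $\|b(U)\|$ is small enough, depending only on $C_1$ and $K$, then there is a transparent $U'$ with $\|U'-U\|_1\le2C_1\|b(U)\|$.
\end{lemma}

\begin{proof}
If $\|b(U)\|$ is small, then $\|Db-Db(U)\|\le1/(2C_1)$ on the closed ball of radius $2C_1\|b(U)\|$ about $U$. Put $U_0=U$ and $U_{j+1}=U_j+h_j$, where $Db(U)h_j=-b(U_j)$ and $\|h_j\|_1\le C_1\|b(U_j)\|$. Inductively, the $U_j$ stay in the ball and $\|b(U_{j+1})\|\le\|b(U_j)\|/2$. They converge to a zero $U'$ of $b$. The same iteration, applied to the equation $Db(U')h=\phi$, shows that $Db(U')$ is onto.
\end{proof}

The map $Db(0)h=-i\hat h/(2\sin\kappa)$ is onto, and it has a non-zero kernel element $h$: take $\hat h$ smooth, real, even, and zero on $J$. Then $b(th)=O(t^2)$, and for small $t$ the lemma applies to $U=th$ with $C_1$ independent of $t$. This gives a non-zero transparent potential $th+O(t^2)$.

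\begin{lemma}\label{l:local}
Let $V$ be transparent, $\phi\in\cA$, and $\eta>0$. There is $r$ such that for each $n\in\Z$ we can find $h\in\ell^1$, supported in $[n-r,n+r]$, with $\|h\|_1\le r$ and $\|Db(V)h-\phi e_n\|<\eta$.
\end{lemma}

\begin{proof}
Write $a=a(V)$, so that $a\ol a=1$ and $G(V)=\operatorname{diag}(a,\ol a)$. The element $Db(V)\delta_j$ is the lower left entry of $G(V\chi_{(j,\infty)})X_jG(V\chi_{(-\infty,j)})$. Hence $Db(V)\delta_j=\gamma_\pm e_j+o(1)$ in $\cA$ as $j\to\pm\infty$, where
\[
\gamma_+=-ia/(2\sin\kappa),\qquad\gamma_-=-i\ol a/(2\sin\kappa).
\]
These are invertible in $\cA$, so there are finitely supported $h_\pm\in\ell^1$ with $\|\gamma_\pm\hat h_\pm-\phi\|<\eta/2$. The translate $h_\pm^n$ has the required property when $\pm n$ is large. For the finitely many remaining $n$, use the surjectivity of $Db(V)$ and the density of finitely supported sequences.
\end{proof}

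\begin{lemma}\label{l:glue}
Let $V$ be transparent and $\epsilon>0$. For all large $d$, there is a transparent potential within $\epsilon$ of $V+V^d$ in $\ell^1$.
\end{lemma}

\begin{proof}
Put $a=a(V)$, $W=V\chi_{[-d/4,d/4]}$, and $U=W+W^d$. As $d\to\infty$, we have $W\to V$, $b(W)\to0$, and $\|U-V-V^d\|_1\to0$. If $h$ is supported in $(-\infty,3d/4)$, then $G(U+h)=G(W^d)G(W+h)$, so
\[
b(U+h)=e_db(W)a(W+h)+\ol{a(W)}\,b(W+h).
\]
Thus $b(U)\to0$ and, for such $h$,
\begin{equation}\label{eq:left}
Db(U)h=\ol a\,Db(V)h+o(1)\|h\|_1.
\end{equation}
If $h$ is supported in $(-3d/4,\infty)$, then $G(U+h^d)=G((W+h)^d)G(W)$, and in the same way
\begin{equation}\label{eq:right}
Db(U)h^d=e_d\,a\,Db(V)h+o(1)\|h\|_1.
\end{equation}

Take $\eta=1/(4C_0\|a\|)$, and let $r$ be valid in Lemma~\ref{l:local} for both $\phi=a$ and $\phi=\ol a$. For $n\le d/2$, insert into \eqref{eq:left} an $h$ for which $Db(V)h$ approximates $ae_n$. For $n>d/2$, insert into \eqref{eq:right} an $h$ for which $Db(V)h$ approximates $\ol ae_{n-d}$. The support conditions hold once $d>4r$. We conclude that for large $d$, every $e_n$ is within $1/(2C_0)$ of the image under $Db(U)$ of a vector of norm at most $r$.

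By \eqref{eq:real}, every $\phi\in\cA$ is then within $\|\phi\|/2$ of the image of a vector of norm at most $C_0r\|\phi\|$. Iterating, $\phi$ has an exact preimage of norm at most $2C_0r\|\phi\|$. So Lemma~\ref{l:newton} applies to $U$ with $C_1$ independent of $d$, and the result follows from $b(U)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ex}}

Let $W_0=w_0$ be transparent with $W_0(0)\ne0$. By Lemma~\ref{l:glue}, we can inductively choose positive integers $d_m$, with $d_{m+1}\ge3d_m$, and transparent potentials
\begin{equation}\label{eq:rec}
W_{m+1}=W_m+W_m^{d_m}+w_{m+1}
\end{equation}
in such a way that
\begin{equation}\label{eq:small}
\sum_{|n|\ge d_0}|w_0(n)|+\sum_{m\ge1}\|w_m\|_1<|w_0(0)|.
\end{equation}

We use a tower of Hajian--Kakutani type \cite{HK}. Let $Y$ be the set of sequences $(y_j)_{j\ge0}$ in $\{0,1\}$ that are not eventually constant, with the fair coin measure and the dyadic odometer. If the first zero of $y$ has index $m$, let the height over $y$ be $d_m-\sum_{j<m}d_j$. This is at least $\max(d_0,d_m/2)$, so its integral is infinite. The tower $(\Omega,\mu,T)$ is invertible, conservative, and ergodic. The orbit of $y\in Y$ meets $Y$ exactly in the points $y'$ that differ from $y$ in finitely many places, and it reaches $y'$ at time $\sum_j(y'_j-y_j)d_j$.

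Put $Y_m=\{y\in Y:y_j=0\text{ for }j<m\}$ and
\[
f=\sum_{m\ge0}\sum_{j\in\Z}w_m(j)\chi_{T^jY_m}.
\]
Both $\|f\|_\infty$ and $\|f\|_1$ are at most $\sum_m\|w_m\|_1<\infty$. For $y\in Y$ we have the absolutely convergent expansion
\begin{equation}\label{eq:series}
V_y(n)=\sum_{m\ge0}\ \sum_{t:\,T^ty\in Y_m}w_m(n-t).
\end{equation}
Taking $n=0$ and using \eqref{eq:small}, we see that $f\ne0$ on $Y$.

Keep in \eqref{eq:series} only the terms for which $m\le N$ and $T^ty$ agrees with $y$ at all indices $j\ge N$. By \eqref{eq:rec} and induction on $N$, their sum is $W_N(n+\sum_{j<N}y_jd_j)$. As $N\to\infty$, these terms exhaust the series. Thus $V_y$ is a uniformly bounded pointwise limit of translates of the $W_N$. By (R2), it is reflectionless on $K$ and $|K\setminus\cS^+(V_y)|=0$. Theorem~\ref{t:kotani}(a) now gives $\cL=0$ a.e.\ on $K$. \qed

\medskip

The transformation in Theorem~\ref{t:ex} was built together with $f$. We have not determined whether every conservative ergodic infinite measure system admits such a sampling function. It would also be interesting to have a Thouless formula for $\cL$ on the set where it is finite.

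\end{document}
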